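\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bT}{{\bm{T}}}
\DeclareMathOperator{\ini}{in}

\title[Denominators for rational SOS decompositions]{Denominators for rational sum of squares decompositions of positive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Laplagne found a nonsingular, strictly positive quartic with rational coefficients that is a sum of squares over $\R$ but not over $\Q$. We show that such forms can be very far from having a rational decomposition. A nonsingular rational form of degree $2d$ in $n$ variables that is a real sum of squares becomes a rational one after multiplication by $(x_1^2+\dots+x_n^2)^k$, where $k=\lfloor (n-2)(d-1)/2\rfloor$. We prove that this exponent is asymptotically optimal as $n\to\infty$, uniformly in $d$. If arbitrary denominators are allowed, it still has the right order of magnitude, and it is exactly optimal for ternary forms of every degree divisible by $4$.
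\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

A decomposition as a sum of squares certifies that a polynomial is non-negative, and the certificate is easy to check exactly when its coefficients are rational. B. Sturmfels asked whether a rational polynomial that is a sum of squares of real polynomials ($\R$-SOS) must be a sum of squares of rational polynomials ($\Q$-SOS).

In \cite{scheiderer}, C. Scheiderer gives counterexamples, all with real zeros, and asks for strictly positive ones and for nonsingular ones. Here a form is \emph{nonsingular} if its complex projective hypersurface is nonsingular. For a non-negative form this implies strict positivity. J. Capco and C. Scheiderer study the smallest cases of this question in \cite{capco}. In \cite{laplagne}, S. Laplagne answers it with a nonsingular quartic in $8$ variables, verified by computer.

By Artin's theorem, these forms do have rational certificates with denominators, so it is natural to ask how large the denominators must be. For a strictly positive $f\in\Q[x_1,\dots,x_n]$, homogeneous of degree $2d$, we define
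\begin{align*}
\kappa(f)&=\min\{k : hf \text{ is $\Q$-SOS for some $\Q$-SOS form $h\neq0$ of degree } 2k\},\\
\rho(f)&=\min\{k : (x_1^2+\dots+x_n^2)^kf \text{ is $\Q$-SOS}\}.
\end{align*}
The first number corresponds to arbitrary denominators, and the second to the uniform denominators of B. Reznick \cite{reznick}. Let $\kappa(n,d)$ and $\rho(n,d)$ be their suprema over the nonsingular $f$ that are $\R$-SOS, that is, that need no denominator over $\R$. In this notation, the example of \cite{laplagne} shows that $\kappa(8,2)\ge1$. We prove the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $d\ge2$.
\begin{enumerate}
\item $\kappa(n,d)\le\rho(n,d)\le\lfloor (n-2)(d-1)/2\rfloor$.
\item If $d$ is even, then $\kappa(3,d)=\rho(3,d)=d/2-1$, so the bound in \textup{(1)} is attained. If $d$ is odd, then $\kappa(3,d)\ge(d-5)/2$.
\item $\rho(n,d)\ge\lfloor (n-5)(d-1)/2\rfloor$ for $d\ge3$, and $\rho(n,2)\ge\lfloor (n-6)/2\rfloor$.
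\item $\kappa(n,d)\ge\lfloor (n-2)/5\rfloor\,(d-2)$ for $d\ge3$, and $\kappa(n,2)\ge\lfloor (n-2)/6\rfloor$.
\end{enumerate}
\end{theorem}

In particular $\rho(n,d)=n(d-1)/2+O(d)$, with an absolute implied constant. Outside finitely many pairs $(n,d)$, the number $\kappa(n,d)$ lies between two fixed positive multiples of $nd$.

The upper bound is a short application of G. Blekherman's description of the dual of the SOS cone \cite{blekherman,gorenstein}, and our main contribution is the lower bounds. The closest earlier result we know is \cite[Section 3]{scheiderer}, where Scheiderer bounds from below the denominators for his ternary examples. Those forms are products of complex lines, and the proof depends on their real zeros.

In Section \ref{section:sos} we prove the upper bound. In Section \ref{section:ternary} we construct the ternary examples. In Section \ref{section:many} we treat many variables, following the idea in \cite{laplagne} of gluing a polynomial with real zeros to a strictly positive one in the boundary of the SOS cone. In Section \ref{section:hyper} we show that all the examples can be taken nonsingular. No computer calculation is needed.

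\section{The cone of sums of squares and the upper bound}
\label{section:sos}

We write $H_{n,d}$ for the space of real forms of degree $d$ in $n$ variables, $\Sigma_{n,2d}\subset H_{n,2d}$ for the cone of sums of squares, and $\Sigma_{n,2d}^*$ for its dual cone. A sum of squares $f$ is in the interior of $\Sigma_{n,2d}$ exactly when no nonzero $\ell\in\Sigma^*_{n,2d}$ vanishes at $f$. If $\ell\in\Sigma_{n,2d}^*$ and $\ell(q^2)=0$, then $\ell(qH_{n,d})=0$ by the Cauchy--Schwarz inequality. A polynomial is $\Q$-SOS exactly when it has a rational positive semidefinite Gram matrix.

\begin{theorem}[{see \cite[Theorem 1.2]{hillar} or \cite[Lemma 4.6]{scheiderer}}]\label{thm:interior}
A rational form in the interior of $\Sigma_{n,2d}$ is $\Q$-SOS.
\end{theorem}

We also use two standard facts. Let $p_1,\dots,p_n$ be forms of degrees $d_1,\dots,d_n$ in $S=\R[x_1,\dots,x_n]$ with no common complex projective zero. They form a regular sequence. Let $I$ be the ideal they generate. First, the Hilbert series of $S/I$ is
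\begin{equation}\label{eq:hilbert}
\prod_{i=1}^n(1+t+\dots+t^{d_i-1}).
\end{equation}
Second, $T_i\mapsto p_i$ defines an isomorphism
\begin{equation}\label{eq:gr}
(S/I)[T_1,\dots,T_n]\cong\bigoplus_{j\ge0}I^j/I^{j+1}
\end{equation}
(see \cite[Theorem 16.2]{matsumura}). For rational $p_i$ the same holds over $\Q$.

\begin{proposition}\label{prop:upper}
Let $f\in\Sigma_{n,2d}$ be rational and nonsingular, and let $k=\lfloor(n-2)(d-1)/2\rfloor$. Then $(x_1^2+\dots+x_n^2)^kf$ is $\Q$-SOS.
\end{proposition}

\begin{proof}
Write $f=\sum p_i^2$ over $\R$. A common complex zero of the $p_i$ would be a singular point of $f$. Hence $n$ general linear combinations of the $p_i$ have no common zero, and by \eqref{eq:hilbert} the ideal of the $p_i$ contains every form of degree greater than $n(d-1)$. Note that $2k+2d>n(d-1)$.

Suppose that $\ell\in\Sigma^*_{n,2k+2d}$ vanishes at $(\sum x_j^2)^kf$. Then $\ell((\bx^\gamma p_i)^2)=0$ for all $i$ and all monomials $\bx^\gamma$ of degree $k$. So $\ell$ vanishes on $\sum_ip_iH_{n,2k+d}=H_{n,2k+2d}$, and Theorem \ref{thm:interior} applies.
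\end{proof}

\section{Construction in three variables}
\label{section:ternary}

We use the variables $x,y,z$ and fix $e\ge2$. There are two ingredients. The first is a rational form with two conjugate expressions over $\Q(\sqrt2)$, only one of which is a real sum of squares. The second is a linear functional which forces the decompositions of its multiples to come from that expression.

\subsection{A polynomial with two conjugate expressions}

For $a\in H_{3,e}$, $b_1,b_2\in H_{3,e-1}$ and $D_1,D_2\in H_{3,2}$, we put
$$u_i=D_ib_i^2,\qquad p=a^2-u_1+u_2,\qquad g=ab_1 .$$
Thus $\deg p=2e$ and $\deg g=2e-1$. We define
\begin{equation}\label{eq:f0}
f_0=p^2+4D_1g^2=a^4+2a^2(u_1+u_2)+(u_1-u_2)^2 .
\end{equation}
By the first expression, $f_0$ is $\R$-SOS if $D_1$ is positive definite. The second expression is symmetric in the indices $1$ and $2$. So if $\sigma$ is the nontrivial automorphism of $\Q(\sqrt2)$, the form $f_0$ is rational whenever
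\begin{equation}\label{eq:conj}
a\in\Q[x,y,z],\quad b_1,D_1\in\Q(\sqrt2)[x,y,z],\quad b_2=\sigma b_1,\quad D_2=\sigma D_1 .
\end{equation}
The pairs $(c,\sigma c)$ are dense in $\R^2$, so the tuples satisfying \eqref{eq:conj} are dense among all real tuples.

\subsection{A linear functional in the dual cone}

The proof of the next lemma combines the Euler--Jacobi formula with a count of signs on a grid cut by parallel lines. This method goes back to the Petrovskii--Oleinik inequality and to A. Khovanskii's examples for its sharpness \cite{khovanskii}. Our task is to carry it out with $p$ and $g$ of the special shape above.

\begin{lemma}\label{lem:ternary}
There is a nonempty open set $\Omega$ of real tuples $(a,b_1,b_2,D_1,D_2,r)$, with $r\in H_{3,2e}$, on which the following hold for $I=(p,g,r)$.
\begin{enumerate}
\item[(a)] $D_1$ is positive definite and $D_2$ takes a negative value.
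\item[(b)] $p,g,r$ have no common complex projective zero.
\item[(c)] Some $\ell\in H_{3,6e-4}^*$ vanishes on $I_{6e-4}$ and satisfies $\ell(q^2)>0$ for all $q\in H_{3,3e-2}\setminus I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the chart $z=1$ and write $J=p_xg_y-p_yg_x$. Consider the condition
\begin{quote}
$(*)$ the curves $p=0$ and $g=0$ meet transversally in a set $\Gamma$ of $2e(2e-1)$ real affine points, $r$ has no zero on $\Gamma$, and for some $\tau\in\{\pm1\}$ the function $\tau Jr$ is negative at exactly $\binom e2$ points of $\Gamma$.
\end{quote}
This condition is open, by the implicit function theorem and B\'ezout's theorem.

We show first that $(*)$ implies (b) and (c). Part (b) is clear, and the homogeneous ideal of $\Gamma$ is $(p,g)$. Define
$$\ell(w)=\sum_{P\in\Gamma}\frac{w(P)}{\tau J(P)r(P)} .$$
The Euler--Jacobi formula \cite[Section 5.2]{GH} states that $\sum_{P}w(P)/J(P)=0$ if $\deg w\le\deg p+\deg g-3=4e-4$. Therefore $\ell$ vanishes on $I_{6e-4}$.

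On the space $\R^\Gamma$ of functions on $\Gamma$, the quadratic form $w\mapsto\ell(w^2)$ is nondegenerate and has $\binom e2$ negative eigenvalues. The image $V$ of $rH_{3,e-2}$ in $\R^\Gamma$ has dimension $\binom e2$, and it is orthogonal to the image of $H_{3,3e-2}$. In particular $V$ is totally isotropic, and hence the form induced on $V^\perp/V$ is positive definite. So $\ell(q^2)\ge0$ for $q\in H_{3,3e-2}$, with equality only if $q|_\Gamma\in V$, that is, only if $q\in I$. This proves (c).

We now construct a tuple satisfying $(*)$. Let $i_0\in\{0,1\}$ with $i_0\equiv e-1\pmod2$, and let
$$C=\{i_0,i_0+2,\dots,e-3\}\cup\{2e,2e+2,\dots,3e-3+i_0\}.$$
The first part is empty for $e=2$, and $|C|=e-1$ in all cases. For a small $\eta>0$ we take the homogenizations of
\begin{gather*}
a=\prod_{j=0}^{e-1}(y-j),\qquad b_1=\prod_{i=e}^{2e-2}\bigl(x-i+\tfrac12\bigr),\qquad b_2=\prod_{i\in C}(x-i),\\
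D_1=\eta^2(x^2+1),\qquad D_2=\eta\bigl(x-e+\tfrac32\bigr)\bigl(x-2e+\tfrac32\bigr),\qquad r=\prod_{t=e-1}^{3e-2}(x+y-t).
\end{gather*}
Note that $D_2$ is negative at the roots of $b_1$ and positive at the roots of $b_2$.

We have $p=a(y)^2-\psi(x)$, where $\psi=u_1-u_2$. For small $\eta$, the polynomial $\psi$ has $2e$ simple real roots: one near each root of $D_2$, and one just on each side of every element of $C$. Hence $\psi b_1$ has $3e-1$ simple roots
$$\xi_i\in(i-1,i),\qquad i_0\le i\le 3e-2+i_0,$$
and those of $b_1$ are the $\xi_i$ with $e\le i\le2e-2$. The system $p=g=0$ has the following real solutions, for $0\le j\le e-1$.
\begin{itemize}
\item If $\psi(\xi_i)=0$, the point $(\xi_i,j)$. At this point $J=-\psi'b_1a'$.
\item If $b_1(\xi_i)=0$, two points $(\xi_i,y)$ with $y$ close to $j$ and $a(y)=\pm\sqrt{\psi(\xi_i)}$. They exist because $\psi(\xi_i)$ is small and positive. At these points $J=-2\psi b_1'a'$.
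\end{itemize}
These are $2e^2+2e(e-1)=2e(2e-1)$ transversal intersection points, so there are no others. We say that the points labelled by $(i,j)$ have \emph{level} $L=i+j$. They satisfy $L-1<x+y<L$, so $r$ does not vanish on them.

In both cases $J$ has the sign of $-(\psi b_1)'(\xi_i)\,a'(j)$. We can therefore choose $\tau$ so that $\tau J$ has sign $(-1)^{L-e+1}$ at level $L$. The form $r$ has this same sign for $e-1\le L\le3e-1$, and it is positive at all other levels. So $\tau Jr$ is negative exactly at the levels $e-2,e-4,\dots$ and $3e,3e+2,\dots$.

These levels contain only points of the first kind. A level $L\le e-2$ has $L+1-i_0$ points, and a level $L\ge3e$ has $4e-2+i_0-L$ points, as long as these numbers are positive. Summing positive terms only, the number of points with $\tau Jr<0$ is
$$\bigl[(e-1-i_0)+(e-3-i_0)+\cdots\bigr]+\bigl[(e-2+i_0)+(e-4+i_0)+\cdots\bigr]=\binom e2 .$$
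Thus $(*)$ holds on a neighborhood of our tuple. The form $D_2$ is indefinite and $D_1$ is a limit of positive definite forms, so (a) holds on a nonempty open subset of this neighborhood.
\end{proof}

\subsection{Combination of the two ingredients}

Let $d=2e+\delta$ with $\delta\in\{0,1\}$. We choose a tuple in $\Omega$ that satisfies \eqref{eq:conj} and has $r$ rational, and a rational number $\lambda>0$. If $\delta=0$ we put $Q_1=Q_2=1$. If $\delta=1$ we let $Q_1,Q_2$ be positive definite rational quadratic forms.

\begin{theorem}\label{thm:ternary}
The form $f=Q_1f_0+\lambda Q_2r^2$ of degree $2d$ is rational, strictly positive and $\R$-SOS. If $h$ is any nonzero rational form of degree $2k$ with $k\le e-2-\delta$, then $hf$ is not $\Q$-SOS.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq:f0} and Lemma \ref{lem:ternary}(a),(b).

Assume that $hf=\sum q_j^2$ with $q_j$ rational, so that $h\ge0$. Multiplying by an even power of $z$, we may assume that $k=e-2-\delta$. Then $\deg q_j=3e-2$. Since $f\in I$, we have $\ell(hf)=0$, and Lemma \ref{lem:ternary}(c) gives $q_j\in I$. The generators of $I$ are defined over $\Q(\sqrt2)$, so we can write
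$$q_j=\alpha_jp+\beta_jg+\gamma_jr$$
with forms $\alpha_j,\beta_j,\gamma_j$ over $\Q(\sqrt2)$, where $\deg\beta_j=e-1$.

Now $\sum q_j^2$ and $hf=hQ_1p^2+4hQ_1D_1g^2+\lambda hQ_2r^2$ are both quadratic expressions in $p,g,r$. By \eqref{eq:gr}, their coefficients agree modulo $I$. The coefficients of $g^2$ have degree $2e-2$, and $I$ is zero in that degree. Hence
$$4hQ_1D_1=\sum\beta_j^2 .$$
Applying $\sigma$, we get $4hQ_1D_2=\sum(\sigma\beta_j)^2\ge0$. But $hQ_1$ is a nonzero non-negative form and $D_2$ is negative on an open set, a contradiction.
\end{proof}

\section{Construction in many variables}
\label{section:many}

We again use two building blocks. The first is a polynomial with a real zero that forces large denominators. The second is a strictly positive form that behaves, in all identities of low degree, as if it had a real zero.

\subsection{A polynomial that needs large denominators}

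Fix $c\ge2$ and $\nu\ge1$. We choose monic rational polynomials $\chi_1,\dots,\chi_\nu$ of degree $2c$, without real roots, with Galois group $S_{2c}$, and with linearly disjoint splitting fields $L_1,\dots,L_\nu$. They can be found one at a time by weak approximation. We take $\chi_b$ close to $t^{2c}+1$ over $\R$, and we prescribe factorization types that force the group $S_{2c}$ modulo primes that split completely in $L_1\cdots L_{b-1}$.

Let $\bx_b=(x_{b1},x_{b2},x_{b3})$, $1\le b\le\nu$, be disjoint triples of variables. We use Scheiderer's forms \cite{scheiderer}
$$N_b=\prod_{\chi_b(\theta)=0}(x_{b1}+\theta x_{b2}+\theta^2x_{b3})\in\Q[\bx_b].$$
Grouping complex conjugate factors shows that $N_b$ is $\R$-SOS. The first step of the next proof is his argument with the zeros on each line. The rest shows that the degrees required by the different $N_b$ add up.

\begin{proposition}\label{prop:blocks}
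Let $P=\sum_{b=1}^\nu(N_b+M_b)$, where each $M_b\in\Q[\bx_b]$ has only terms of degree at least $2c+2$. Suppose that $(\sum r_i^2)P=\sum q_j^2$ with rational polynomials $r_i,q_j$, where the $r_i$ are not all zero. Then some $r_i$ contains a monomial of degree at least $c-1$ in each of the $\nu$ triples.
\end{proposition}

\begin{proof}
No three of the $2c$ lines of $N_b$ are concurrent. Let $\zeta_b$ be the real point where a fixed pair of complex conjugate lines meet. For a nonzero form $w\in\Q[\bx_b]$, let $\mu(w)$ be its multiplicity at $\zeta_b$, and define its \emph{excess} as $\varepsilon(w)=\deg w-c\mu(w)$. Thus $\mu(N_b)=2$ and $\varepsilon(N_b)=0$. We claim that
\begin{equation}\label{eq:excess}
\varepsilon(w)\le c-2\quad\Longrightarrow\quad w=N_b^{\,j}w_0\ \text{ with } j\ge0,\ \deg w_0=\varepsilon(w),\ w_0(\zeta_b)\ne0 .
\end{equation}
This is clear if $\mu=\mu(w)$ is zero. Otherwise, by Galois conjugation, $w$ has multiplicity $\mu$ at all the $2c-1$ intersection points on each line. Since $\deg w\le c\mu+c-2<(2c-1)\mu$, the form $N_b$ divides $w$. The quotient has the same excess, and the claim follows by induction.

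Choose linear coordinates $(t_b,s_{b1},s_{b2})$ over $L_b\cap\R$ in which $\zeta_b=(1:0:0)$. Choose positive real numbers $\alpha_1,\dots,\alpha_\nu,\beta$, linearly independent over $\Q$, with $c\alpha_b<\beta<(c+1)\alpha_b$. We give $t_b$ the weight $\alpha_b$, and $s_{b1},s_{b2}$ the larger weight $\beta-(c-1)\alpha_b$. The weight of a polynomial is the least weight of its terms, and $\ini(\cdot)$ denotes the sum of the terms of that weight. A form $w\in\Q[\bx_b]$ has weight $\varepsilon(w)\alpha_b+\mu(w)\beta$. The terms of $M_b$ have weight at least $(2c+2)\alpha_b>2\beta$. Therefore $P$ has weight $2\beta$, and
$$\ini(P)=Y_1+\dots+Y_\nu,\qquad Y_b=\ini(N_b).$$

For each $b$ and each degree, we choose a $\Q$-basis of the rational forms in $\bx_b$ that is adapted to the filtration by $\mu$. The initial forms of these basis elements have coefficients in $L_b$ and are linearly independent over $\Q$. The products $w_1\cdots w_\nu$ of basis elements, one for each triple, are a basis of $\Q[\bx_1,\dots,\bx_\nu]$. Their initial forms are still linearly independent over $\Q$, because the $L_b$ are linearly disjoint.

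Consequently, for a nonzero rational polynomial $q$, the form $\ini(q)$ is a combination of the initial forms of the products of least weight that occur in $q$. These products all have the same excess vector $(\varepsilon(w_1),\dots,\varepsilon(w_\nu))$, since this vector can be read from the weight.

Initial forms do not cancel in a real sum of squares. Keeping only the $r_i$ of least weight and the $q_j$ of least weight, we obtain
\begin{equation}\label{eq:initial}
\Bigl(\sum\ini(r_i)^2\Bigr)(Y_1+\dots+Y_\nu)=\sum\ini(q_j)^2 .
\end{equation}
The weights of these $q_j$ and $r_i$ differ by $\beta$, so they all have the same excess vector $(\varepsilon_1,\dots,\varepsilon_\nu)$.

Suppose that $\varepsilon_b\le c-2$ for some $b$. By \eqref{eq:excess}, each $\ini(r_i)$ and $\ini(q_j)$ in \eqref{eq:initial} is $t_b^{\varepsilon_b}$ times a real polynomial in $Y_b$ and the variables of the other triples. After dividing by $t_b^{2\varepsilon_b}$, the left side has odd degree in $Y_b$ and the right side has even degree, which is impossible.

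Hence $\varepsilon_b\ge c-1$ for all $b$. So some $r_i$ involves a product $w_1\cdots w_\nu$ with $\deg w_b\ge\varepsilon_b\ge c-1$ for all $b$, and its component of that multidegree is nonzero.
\end{proof}

\subsection{A strictly positive polynomial with multiples in the boundary of the SOS cone}

The second block is modelled on D. Grigoriev's knapsack functional \cite{grigoriev}, which corresponds to $d=2$, and on the grids of \cite{khovanskii}. Related lower bounds for real denominators appear in \cite{BGP}. We use variables $\by=(y_1,\dots,y_s)$ and write $z=y_s$.

\begin{lemma}\label{lem:gadget}
Let $s,d\ge2$ and $m=\lfloor s(d-1)/2\rfloor$. There are rational forms $p_1,\dots,p_s\in H_{s,d}$ with no common complex projective zero, generating an ideal $I$, and a rational $\ell\in H_{s,2m}^*$ vanishing on $I_{2m}$, such that:
\begin{enumerate}
\item[(a)] $\ell(z^{2(m-j)}q^2)>0$ for all $0\le j\le m$ and all $q\in H_{s,j}\setminus I$;
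\item[(b)] $G=p_1^2+\dots+p_s^2$ and its restriction to $z=0$ are nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_i=\prod_{j=0}^{d-1}(w_i-jz)$. Then $R=\R[w_1,\dots,w_s,z]/(\varphi_1,\dots,\varphi_s)$ is the homogeneous coordinate ring of the grid $\Gamma=\{0,\dots,d-1\}^s$ in the chart $z=1$. For $0<\eta<1$, the linear form $\omega=w_1+\dots+w_s-(m+\eta)z$ has no zero on $\Gamma$. Eliminating $w_s$ and putting $y_i=w_i$ for $i<s$, we write $A=R/(\omega)$ as $\R[\by]/(p_1,\dots,p_s)$, where the $p_i$ have degree $d$ and no common zero. By \eqref{eq:hilbert}, $\dim A_m$ is the size of the slice $\Gamma_m=\{\gamma\in\Gamma:|\gamma|=m\}$.

For $v\in R_{2m}$ we define
$$\ell(v)=\sum_{\gamma\in\Gamma}\frac{(-1)^{|\gamma|-m}\,\eta}{m+\eta-|\gamma|}\;\prod_{i=1}^s\binom{d-1}{\gamma_i}\;v(\gamma,1).$$
If $v=\omega v'$, then $\ell(v)$ is a multiple of the finite difference of $v'$ of order $d-1$ in every variable. This is zero because $\deg v'<s(d-1)$. So $\ell$ is a functional on $A_{2m}$.

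As $\eta\to0$, the functional $\ell$ tends to a combination of the evaluations at the points of $\Gamma_m$, with all coefficients positive. The polynomials $\prod_i\binom{w_i}{\gamma_i}$, for $\gamma\in\Gamma_m$, have degree $m$ and restrict on $\Gamma_m$ to the indicator functions of its points. Hence, for small $\eta$, the form $\ell(q^2)$ is positive definite on a subspace of $R_m$ of dimension $\dim A_m$. As it factors through $A_m$, it is positive definite on $A_m$.

To obtain (a), it remains to see that multiplication by $z$ is injective on $A_j$ for $j<m$. Let $zq=\omega q'$ with $q,q'\in R_j$. By the hard Lefschetz theorem for a product of projective spaces \cite{stanley}, multiplication by $\sum w_i$ on $R/(z)=\R[w_1,\dots,w_s]/(w_1^d,\dots,w_s^d)$ is injective in degrees less than $s(d-1)/2$. So $q'=zq''$. Since $z$ is not a zero divisor in $R$, we get $q=\omega q''$, as required.

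Under small perturbations of the $p_i$, the spaces $I_j$ keep their dimensions by \eqref{eq:hilbert}, so they vary continuously. We can move $\ell$ continuously so that it vanishes on $I_{2m}$, and then (a) is preserved. Condition (b) is Zariski open and holds for $p_i=y_i^d$. We may therefore take the $p_i$ rational and satisfying (b). The rational functionals are then dense in $I_{2m}^\perp$, so we may also take $\ell$ rational.
\end{proof}

\subsection{Combination of the two blocks}

We keep the notation of Lemma \ref{lem:gadget}, and let $\bx$ be a set of variables disjoint from $\by$.

\begin{proposition}\label{prop:glue}
Let $F\in\Q[\bx,z]$ be a nonzero form of degree $2d$, let $\lambda>0$ be rational, and let $f=F+\lambda G$. Suppose that $hf$ is $\Q$-SOS, where $h\neq0$ is a $\Q$-SOS form of degree $2k$ and $k+d\le m$. Then there is a nonzero $\Q$-SOS polynomial $h'\in\Q[\bx]$ of degree at most $2k$ such that $h'F(\bx,1)$ is $\Q$-SOS. If $h=(|\bx|^2+|\by|^2)^k$, we can take $h'(0)>0$.
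\end{proposition}

\begin{proof}
Let $A=\Q[\by]/I$. For $v\in A_i$ with $i\le2m$, put $\Phi(v)=\ell(z^{2m-i}v)$. We apply $\Phi$ coefficientwise to polynomials in $\bx$ and $\bT=(T_1,\dots,T_s)$ over $A$. Then $\Phi(zv)=\Phi(v)$ whenever both sides are defined.

Let $v\in A[\bx,\bT]$ be nonzero, with coefficients $v_\gamma$ that are homogeneous of degrees $i_\gamma\le m$. Then $\Phi(v^2)$ has the rational Gram matrix with entries
$$\ell\bigl(z^{m-i_\gamma}v_\gamma\cdot z^{m-i_{\gamma'}}v_{\gamma'}\bigr).$$
By Lemma \ref{lem:gadget}(a), this matrix is positive semidefinite and nonzero. So $\Phi(v^2)$ is a nonzero $\Q$-SOS.

Write $h=\sum r_i^2$ and $hf=\sum q_i^2$, where the $r_i$ and $q_i$ are rational forms of degrees $k$ and $k+d$. Let $j$ be the largest integer such that all of them lie in $I^j\Q[\bx,\by]$. By \eqref{eq:gr}, their classes modulo $I^{j+1}$ are elements $\bar r_i,\bar q_i\in A[\bx,\bT]$ with coefficients as in the previous paragraph, and they are not all zero. Since $f\equiv F$ modulo $I$, we have $(\sum\bar r_i^2)F=\sum\bar q_i^2$. Applying $\Phi$ gives
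$$\Bigl(\sum\Phi(\bar r_i^2)\Bigr)F(\bx,1)=\sum\Phi(\bar q_i^2)$$
in $\Q[\bx,\bT]$. One of the two sums is nonzero, hence both are. We obtain $h'$ by specializing $\bT$ to a general rational point.

If $h=(|\bx|^2+|\by|^2)^k$, we can take $z^k$ as one of the $r_i$. Then $j=0$ and $h'(0)\ge\ell(z^{2m})>0$.
\end{proof}

We now choose $F$. For $d\ge3$ we take $c=d-1$ and
\begin{equation}\label{eq:F3}
F=\sum_{b=1}^\nu\bigl(z^2N_b+x_{b1}^{2d}+x_{b2}^{2d}+x_{b3}^{2d}\bigr).
\end{equation}
For $d=2$ we take $c=2$, add to $\bx$ one variable $u_b$ for each triple, and put
\begin{equation}\label{eq:F2}
F=\sum_{b=1}^\nu\bigl(N_b+(u_bz-g_b)^2+u_b^4\bigr),
\end{equation}
where the $g_b\in\Q[\bx_b]$ are quadratic forms. In both cases $f=F+\lambda G$ is rational and $\R$-SOS. It has $3\nu+s$ variables if $d\ge3$, and $4\nu+s$ variables if $d=2$.

\begin{theorem}\label{thm:many}
Let $f=F+\lambda G$ be as above, and let $k+d\le m$.
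\begin{enumerate}
\item[(a)] The form $(|\bx|^2+|\by|^2)^kf$ is not $\Q$-SOS.
\item[(b)] If $k<\nu(c-1)$, there is no $\Q$-SOS form $h\neq0$ of degree $2k$ such that $hf$ is $\Q$-SOS.
\end{enumerate}
\end{theorem}

\begin{proof}
If either statement fails, Proposition \ref{prop:glue} gives a nonzero $h'=\sum r_i^2$, with $r_i$ rational of degree at most $k$, such that $h'F(\bx,1)$ is $\Q$-SOS. In case (a) we also have $h'(0)>0$.

Let $d\ge3$. Then $F(\bx,1)$ is a polynomial $P$ as in Proposition \ref{prop:blocks}, so $k\ge\nu(c-1)$. This proves (b). In case (a), the terms of lowest degree show that $\sum N_b$ is $\Q$-SOS. This contradicts Proposition \ref{prop:blocks}, applied with $M_b=0$ and multiplier $1$.

Let $d=2$, and substitute $u_b=v_b+g_b$. At $v=0$, the polynomial $F(\bx,1)$ becomes $P=\sum(N_b+g_b^4)$, which is again as in Proposition \ref{prop:blocks}. In case (a) we set $v=0$ and conclude as before.

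In case (b), note that after the substitution every monomial of every $r_i$ still involves at most $k$ of the triples $\bx_b$. We take the part of lowest degree in $v$ of the identity, and specialize $v$ to a general rational point. This gives rational polynomials $\tilde r_i$, not all zero and with the same property, such that $(\sum\tilde r_i^2)P$ is $\Q$-SOS. By Proposition \ref{prop:blocks} we get $k\ge\nu$, a contradiction.
\end{proof}

\section{Nonsingular hypersurfaces}
\label{section:hyper}

It remains to choose the parameters so that the examples are nonsingular. We use the following form of Bertini's theorem.

\begin{lemma}\label{lem:pencil}
Let $U,W$ be coprime ternary forms of the same degree. Suppose that $U$ is squarefree and that $W$ vanishes at no singular point of $U$. Then $U+\lambda W$ is nonsingular for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
By Bertini's theorem, all but finitely many members of the pencil are nonsingular outside the finite set $U=W=0$. At each point of this set $\nabla U\ne0$, so at most one member is singular there.
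\end{proof}

\begin{proposition}\label{prop:smooth}
The forms $f$ in Theorems \ref{thm:ternary} and \ref{thm:many} can be chosen nonsingular.
\end{proposition}

\begin{proof}
In Theorem \ref{thm:ternary}, the condition that $f_0$ is squarefree is Zariski open in $(a,b_1,b_2,D_1,D_2)$. It holds for $a=y^e$, $u_1=x^{2e}$, $u_2=z^{2e}$, because then $f_0$ is the product of the four forms $y^e\pm\sqrt{-1}\,x^e\pm\sqrt{-1}\,z^e$. By density, we can choose our tuple in $\Omega$ so that it satisfies \eqref{eq:conj} and has $f_0$ squarefree. Next we choose $Q_1$ so that $U=Q_1f_0$ is squarefree. Finally we choose $Q_2$, and perturb $r$ to a general nearby rational form, so that Lemma \ref{lem:pencil} applies with $W=Q_2r^2$.

In Theorem \ref{thm:many}, we first arrange that $F(\bx,0)$ is nonsingular. For \eqref{eq:F3} it is a Fermat form. For \eqref{eq:F2}, Lemma \ref{lem:pencil} lets us choose the $g_b$ so that each $N_b+g_b^2$ is nonsingular. Then $F(\bx,0)$ is a sum of nonsingular forms in disjoint sets of variables, so it is nonsingular.

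Consider a singular point of $f=F+\lambda G$. If $z=0$, the derivatives with respect to $\bx$ give $\bx=0$, and those with respect to $y_1,\dots,y_{s-1}$ give $\by=0$ by Lemma \ref{lem:gadget}(b). So we may assume $z=1$. The polynomials $F|_{z=1}$ and $G|_{z=1}$ have no variable in common. Hence $c_1+\lambda c_2=0$ for a critical value $c_1$ of the first and a critical value $c_2$ of the second. A complex polynomial has finitely many critical values, and $c_2\neq0$ because $G$ is nonsingular. This excludes only finitely many $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:upper}. For the other parts we take the examples nonsingular, by Proposition \ref{prop:smooth}. There is nothing to prove when the stated lower bound is not positive.

Theorem \ref{thm:ternary} gives $\kappa(3,2e+\delta)\ge e-1-\delta$. Together with (1), this proves (2).

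For (3) we take $\nu=1$, with $s=n-3$ if $d\ge3$ and $s=n-4$ if $d=2$. Theorem \ref{thm:many}(a) gives
$$\rho(n,d)\ge m-d+1=\lfloor(s-2)(d-1)/2\rfloor .$$

For (4) we take $\nu=\lfloor(n-2)/5\rfloor$ and $s=n-3\nu$ if $d\ge3$, and $\nu=\lfloor(n-2)/6\rfloor$ and $s=n-4\nu$ if $d=2$. Then $s\ge2\nu+2$, so $m\ge(\nu+1)(d-1)$. Every $k<\nu(c-1)$ therefore satisfies $k+d\le m$, and Theorem \ref{thm:many}(b) gives $\kappa(n,d)\ge\nu(c-1)$.
\end{proof}

\begin{remark}
The number $\kappa(n,d)$ is nondecreasing in $n$. Indeed, $f+x_{n+1}^{2d}$ is nonsingular if $f$ is, and the part of lowest order in $x_{n+1}$ of a certificate for it is a certificate for $f$. So (2) applies to all $n\ge3$, and together with (4) it gives the order of magnitude $nd$ stated in the introduction.

We do not know whether the bound in Theorem \ref{thm:main}(1) is attained for all $n$ and $d$. For ternary forms with $d$ odd, and for $\rho(n,2)$, our upper and lower bounds differ by $2$. For $\kappa(n,d)$ with $n$ large, they differ by a constant factor.
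\end{remark}

\end{document}
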